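\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSigma}{\mathbf{\Sigma}}

\title{A tsi Polish group whose Polishable subgroups\\ have bounded Borel rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate the Borel complexity of the Polishable subgroups of a fixed Polish group.
We construct an uncountable non-archimedean tsi Polish group $G$ and a natural number $N$ such that every Polishable subgroup of $G$ is $\bPi^0_N$.
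This gives a negative answer to the question of Farah and Solecki whether every uncountable Polish group has Polishable subgroups of arbitrarily high Borel rank.
The proof combines an analysis of closures of small neighborhoods, which also appear in Greb\'ik's bounded topologies, with Olshanskii's graded presentations.
We also show that every uncountable Polish group has a Polishable subgroup that is not $\bSigma^0_3$, so no example can have $N<3$.
\end{abstract}

\section{Introduction}

This paper is about how complicated a \emph{Polishable subgroup} of a given Polish group can be.
A subgroup $H$ of a Polish group $G$ is Polishable if it carries a Polish group topology that makes the inclusion into $G$ continuous.
The subject belongs to \emph{invariant descriptive set theory}.
The cosets of a Polishable subgroup are the orbits of a continuous action, and benchmark equivalence relations such as $\E_0$, $\E_2$ and $\E_0^{\N}$ arise in this way, see \cite{Gao}.

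Polishable subgroups are always Borel, and their Borel rank has been studied for fifty years.
Saint Raymond \cite{SR} found Polishable subgroups of $\mathbb R^{\N}$ of arbitrarily high rank, and Hjorth, Kechris and Louveau \cite{HKL} found non-archimedean ones in $(\mathbb Z/2\mathbb Z)^{\N}$.
Solecki \cite{Sol} approximated every Polishable subgroup by a canonical transfinite sequence of simpler ones.
Farah and Solecki \cite{FS} related the length of this sequence to the Borel rank, and Lupini \cite{Lup} determined exactly which complexity classes occur.
Farah and Solecki also proved that every uncountable Polish group has \emph{Borel} subgroups of arbitrarily high rank, and they raised the corresponding problem for Polishable subgroups.

\begin{question}[Farah--Solecki \cite{FS}]\label{q:FS}
Does every uncountable Polish group contain Polishable subgroups of arbitrarily high Borel rank?
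\end{question}

Hjorth \cite{Hjo} proved that the answer is positive for abelian groups.
Ding and Gao \cite{DG} took up the question for the completions of free groups under Graev metrics.
To our knowledge the general case has remained open.
We show that the answer is negative, already for closed subgroups of countable products of countable discrete groups.

\begin{theorem}\label{thm:main}
There are an uncountable non-archimedean tsi Polish group $G$ and $N\in\N$ such that every Polishable subgroup of $G$ is $\bPi^0_N$.
\end{theorem}

We complement this with a lower bound that holds in every uncountable Polish group.
The precise statements and the main ideas follow.

\subsection{High-level overview of the proofs}

Our argument is related to the notion of a \emph{bounded topology}, introduced by Greb\'ik \cite{Gre} in his study of actions of tsi Polish groups.
The topology of a Polish $H$-space is bounded if for every point $x$ there is a neighborhood $V$ of $1_H$ such that the closure of $V\cdot x$ stays in the orbit of $x$.
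For the translation action of a Polishable subgroup $H\le G$, this says that the closure in $G$ of some neighborhood of $1_H$ is contained in $H$.
Two of our ideas have parallels in \cite{Gre}.
The first is to bound complexity by controlling how far such closures reach.
The second is to transport estimates by means of conjugacy invariant neighborhoods.
The $\mathbb G_0$-dichotomies used in \cite{Gre} are not needed here.

Solecki's approximations iterate the operation of closing small neighborhoods, and a high Borel rank requires many iterations.
The following algebraic property stops the process after a fixed finite number of steps.

\begin{definition}[Property (TO)]
Let $p<q$ be primes.
A group $G$ satisfies \emph{Property (TO)}, for ``two orders'', with respect to $p,q$ if
\begin{itemize}
\item every element of $G\setminus\{1\}$ has order $p$ or $q$,
\item there is $L\in\N$ such that, for every infinite symmetric set $S\subseteq G$ that contains $1$, the set $S^L$ contains an element of order $p$ and an element of order $q$.
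\end{itemize}
\end{definition}

Suppose that a Polish group $G$ has this property and that $\delta\in G$ has order $p$.
All elements close to $\delta$ have order $p$, so $(\delta g)^p=1$ whenever $g$ is close to $1$.
If $g$ has order $q$, this relation expresses $g$ as a product of fewer than $pq$ conjugates of $\delta^{-1}$.
An uncountable Polishable subgroup $H$ has elements $\delta$ of both orders that are arbitrarily small in its own topology.
If $H$ is tsi, the conjugates of $\delta$ are small as well, and the two topologies on $H$ coincide.
In general, each step of Solecki's approximation lets us control one more conjugation by $g$, and fewer than $q$ conjugations are needed.

\begin{theorem}\label{thm:bound}
Let $G$ be a Polish group that satisfies Property (TO) with respect to $p<q$.
Then every Polishable subgroup of $G$ is $\bPi^0_{q+1}$.
Moreover, a Polishable subgroup that is tsi in its own topology is countable or closed.
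\end{theorem}

Groups of Burnside type have been used to control group topologies since Olshanskii's construction of a countable non-topologizable group, see \cite{KOO}.
We use his graded presentations \cite{Ols}, in which every period can be given its own exponent.
We build a tower of such groups.
A period that survives in the previous group inherits its order from there.
The order of any other period is decided by the parity of the logarithm of its length.
Iterated commutators have periods of geometrically growing length, so they meet both parities within a bounded number of steps.

\begin{theorem}\label{thm:existence}
For all sufficiently large primes $p<q<2p$ there is an uncountable non-archimedean tsi Polish group that satisfies Property (TO) with respect to $p,q$.
\end{theorem}

Theorem \ref{thm:main} follows from Theorems \ref{thm:bound} and \ref{thm:existence} together with Bertrand's postulate.

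Finally, we show that the first levels of the hierarchy cannot be avoided.
The equivalence relations $E_\Theta$ given by lower semicontinuous (lsc) submeasures, which enter the basis theorem of \cite{Gre}, occur inside every uncountable Polish group.

\begin{theorem}\label{thm:lower}
Let $G$ be an uncountable Polish group.
There is a continuous map $\kappa:2^{\N}\to G$ such that for every lsc submeasure $\Theta$ there is a Polishable subgroup $H\le G$ with
$$(x,y)\in E_\Theta \ \Leftrightarrow \ \kappa(x)\kappa(y)^{-1}\in H$$
for all $x,y\in 2^{\N}$.
In particular, $G$ has a Polishable subgroup that is not $\bSigma^0_3$.
\end{theorem}

Apart from standard facts about Polish groups, we rely on two published results.
They are stated below as Theorems \ref{thm:Sol} and \ref{thm:Ols}.

\section{Preliminaries}

We write $[x,y]=xyx^{-1}y^{-1}$.
For a subset $V$ of a group, $V^n$ is the set of all products of $n$ elements of $V$.
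The length of a word $A$ is denoted by $|A|$.
Unless a point is specified, a neighborhood is a neighborhood of the identity.

\subsection{Polishable subgroups}

A Polish group is \emph{tsi} if it has a base of conjugacy invariant neighborhoods, and \emph{non-archimedean} if it has a base of open subgroups.
We use the following standard facts, see \cite[Chapter~2]{Gao}.
\begin{itemize}
\item The Polish group topology of a Polishable subgroup is unique.
\item The image of a continuous homomorphism between Polish groups is Polishable.
\item A subgroup of a Polish group that is Polish in the relative topology is closed.
\item In a Polish group, every sequence that is both left and right Cauchy converges.
\item The two-sided completion of a countable metrizable group $F$ is a Polish group, and every continuous homomorphism from $F$ to a Polish group extends to it.
\end{itemize}

\subsection{Closures of neighborhoods}\label{sec:approx}

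\begin{theorem}[Solecki \cite{Sol}, see also \cite{FS,Lup}]\label{thm:Sol}
Let $K$ be a Polish group and $H\le K$ be a Polishable subgroup with Polish topology $\tau$.
There is a Polishable subgroup $K'$ of $K$ such that
\begin{enumerate}
\item $H\le K'$ and $K'$ is $\bPi^0_3$ in $K$,
\item the sets $\overline V^{K}\cap K'$, where $V$ ranges over the $\tau$-open neighborhoods in $H$, form a neighborhood base at $1$ for the Polish topology of $K'$.
\end{enumerate}
\end{theorem}

By (2), the inclusion of $(H,\tau)$ into $K'$ is continuous, so the construction can be repeated.
Given a Polishable subgroup $H\le G$, put $K_0=G$ and $K_{n+1}=K_n'$.
Let $\tau_n$ be the group topology that $K_n$ induces on $H$, and write $\cl_n$ for the closure in $(H,\tau_n)$.
Then $\tau_0\subseteq\tau_1\subseteq\dots\subseteq\tau$, and
\begin{equation}\label{eq:base}
\{\cl_n(V): V \text{ is a $\tau$-open neighborhood}\}\ \text{ is a neighborhood base at $1$ for }\tau_{n+1}.
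\end{equation}
The next lemma is the easy direction of the relation between these approximations and the Borel rank \cite{FS}.
A proof is included in Appendix \ref{app}.

\begin{lemma}\label{lm:rank}
If $n\ge1$ and $\tau_n=\tau$, then $H$ is $\bPi^0_{n+2}$ in $G$.
\end{lemma}

\subsection{Submeasures}

An \emph{lsc submeasure} is a monotone subadditive map $\Theta:\mathcal P(\N)\to[0,+\infty]$ that vanishes on $\emptyset$, is finite on singletons, and satisfies $\Theta(X)=\lim_n\Theta(X\cap[0,n))$.
We identify $2^{\N}$ with $\mathcal P(\N)$ and define
$$(x,y)\in E_\Theta \ \Leftrightarrow \ \lim_{n\to\infty}\Theta\big((x\triangle y)\setminus[0,n)\big)=0.$$
For example, identify $\N$ with $\N\times\N$ and let $\Theta(X)=\sup\{2^{-i}:(i,j)\in X\}$.
Then $E_\Theta$ is $\E_0^{\N}$.
The class of $\emptyset$ consists of the sets all of whose vertical sections are finite, and it is $\bPi^0_3$-complete \cite[Section~23.A]{Kec}.

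\subsection{Graded presentations}\label{sec:graded}

We recall the construction from \cite[\S 25]{Ols} in the case when there are only relators of the first type.
Fix a finite alphabet with at least two letters, and assign an odd number $n_A$ to every nonempty word $A$.
Let $\Gamma(0)$ be the free group on the alphabet.

Suppose that $\Gamma(i-1)$ and the periods of rank less than $i$ have been defined.
A nonempty word is \emph{simple in rank $i-1$} if in $\Gamma(i-1)$ it is conjugate neither to a power of a shorter word nor to a power of a period of rank less than $i$.
Choose a maximal set of words of length $i$ that are simple in rank $i-1$, such that no member is conjugate in $\Gamma(i-1)$ to another member or to the inverse of another member.
Its members are the \emph{periods of rank $i$}.
The group $\Gamma(i)$ is obtained from $\Gamma(i-1)$ by imposing the relations $A^{n_A}=1$ for these periods.

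We call the group $\Gamma$ defined by all these relations a \emph{graded group with exponents $(n_A)$}.
Note that for every letter, either the letter or its inverse is a period of rank $1$.

\begin{theorem}[Olshanskii \cite{Ols}]\label{thm:Ols}
There are constants $d,n_*\ge1$ such that the following holds in every graded group $\Gamma$ whose exponents are all at least $n_*$.
\begin{itemize}
\item[(O1)] Every element is conjugate to a power of a period, and every period $A$ has order $n_A$.
\item[(O2)] The centralizer of every element other than $1$ is cyclic.
\item[(O3)] If $A$ is a period, $0<|k|<n_A/2$ and a word $B$ is conjugate to $A^k$, then $|B|\ge |k|\,|A|/2$.
\item[(O4)] Let $C$ be a period, $k=\lceil n_C/3\rceil$, and let $W$ be a word that does not commute with $C^k$.
Then there are a period $A$, an integer $l$ and a word $B$ with $|B|<d|A|$ such that one conjugation takes the pair $([C^k,W],C^k)$ to the pair $(A^l,B)$.
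\end{itemize}
\end{theorem}

Items (O1) and (O2) are contained in \cite[Theorems~26.4 and~26.5]{Ols}.

Item (O3) is the inequality for smooth sections \cite[Theorem~22.4 and Lemma~26.5]{Ols}, applied to a reduced annular diagram of the conjugacy.
Removing the cells that are $A$-compatible with the boundary labelled $A^k$ changes $k$ by a multiple of $n_A$, which does not decrease $|k|$.

Item (O4) is a special case of \cite[Lemma~25.21]{Ols}, which is also used in the construction of Tarski monsters in that book.
There $W$ is taken to be shortest in its double coset $\langle C^k\rangle W\langle C^k\rangle$.
This is no restriction, because replacing $W$ by $C^aWC^b$ conjugates the pair $([C^k,W],C^k)$ by $C^a$.

\section{Property (TO)}

In this section $G$ is a Polish group that satisfies Property (TO) with respect to $p<q$.
We record two consequences of the definition and use them to settle the tsi case of Theorem \ref{thm:bound}.

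\begin{lemma}\label{lm:small}
Let $H\le G$ be an uncountable Polishable subgroup with Polish topology $\tau$.
Every $\tau$-neighborhood $V$ contains an element of order $p$ and an element of order $q$.
\end{lemma}
\begin{proof}
Choose a symmetric $\tau$-neighborhood $S$ with $S^L\subseteq V$.
An uncountable Polish group is not discrete, so $S$ is infinite and the definition applies.
\end{proof}

\begin{lemma}\label{lm:product}
Let $\delta_p,\delta_q\in G$ have orders $p$ and $q$, respectively.
There is an open neighborhood $U$ in $G$ such that every $g\in U$ is a product of at most $pq$ elements of the form
$$g^i\delta^{-1}g^{-i},\qquad 0\le i<q,\quad \delta\in\{\delta_p,\delta_q\}.$$
\end{lemma}
\begin{proof}
The set $O_p$ of elements of order $p$ is the complement of the closed set $\{g:g^q=1\}$, so it is open.
The same holds for the set $O_q$ of elements of order $q$.
Put $U=\delta_p^{-1}O_p\cap\delta_q^{-1}O_q$.

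The identity is the empty product, so let $g\in U\setminus\{1\}$.
Let $s$ be the order of $g$, let $t$ be the other element of $\{p,q\}$, and put $\delta=\delta_t$.
Since $\delta g\in O_t$, we have
$$1=(\delta g)^t=\delta\,(g\delta g^{-1})\cdots(g^{t-1}\delta g^{-(t-1)})\,g^t.$$
Thus $g^t$ is a product of $t$ elements of the required form.
As $s$ and $t$ are coprime, $g=(g^t)^m$ for some $0<m<s$.
\end{proof}

\begin{corollary}\label{cor:tsi}
Let $H\le G$ be an uncountable Polishable subgroup whose Polish topology $\tau$ is tsi.
Then $H$ is closed in $G$.
\end{corollary}
\begin{proof}
Let $V$ be a symmetric $\tau$-neighborhood that is invariant under conjugation in $H$.
Choose $\delta_p,\delta_q\in V$ by Lemma \ref{lm:small}, and let $U$ be given by Lemma \ref{lm:product}.
Then $U\cap H\subseteq V^{pq}$.
Hence $\tau$ is the relative topology of $H$, and $H$ is closed.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}

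In this section we remove the assumption that $H$ is tsi.
An element in the closure of a small neighborhood is first corrected, by small elements of $H$, to an element $g$ that is close to $1$ in $G$.
The correction is done in $q-1$ rounds, and every round is adapted to the outcome of the previous one.
This produces a finite chain of neighborhoods, each of which is conjugated by $g$ into the previous one.
The chain takes the place of a conjugacy invariant neighborhood.
We use the notation of Section \ref{sec:approx}.

\begin{proposition}\label{pr:closure}
Let $G$ be a Polish group that satisfies Property (TO) with respect to $p<q$, and let $H\le G$ be an uncountable Polishable subgroup with Polish topology $\tau$.
Then
$$\cl_{q-2}(V)\subseteq V^{5pq+2}$$
for every symmetric $\tau$-open neighborhood $V$.
\end{proposition}
\begin{proof}
Put $r=q-2$ and $V_0=V$, and let $h_0\in\cl_r(V_0)$.
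We proceed in three steps.

{\bf (I)}.
We choose symmetric $\tau$-open neighborhoods $V_1,\dots,V_{r+1}$ and elements $h_1,\dots,h_{r+1}\in H$ so that $h_j\in\cl_{r-j}(V_j)$ and
\begin{equation}\label{eq:rounds}
V_{j+1}^2\subseteq V_j,\qquad h_jV_{j+1}^5h_j^{-1}\subseteq V_j,\qquad h_{j+1}\in V_jh_j
\end{equation}
for every $j\le r$.

Suppose that $j\le r$ and that $V_j$ and $h_j\in\cl_{r-j}(V_j)$ are given.
As $\tau$ is a group topology, there is $V_{j+1}$ that satisfies the first two conditions in \eqref{eq:rounds}.
The map $v\mapsto v^{-1}h_j$ is $\tau_{r-j}$-continuous and sends $h_j$ to $1$, and $V_j$ is symmetric.
Therefore $V_jh_j$ meets every $\tau_{r-j}$-neighborhood.

If $j<r$, then $\cl_{r-j-1}(V_{j+1})$ is such a neighborhood by \eqref{eq:base}, and we pick
$$h_{j+1}\in V_jh_j\cap\cl_{r-j-1}(V_{j+1}).$$
If $j=r$, we use Lemma \ref{lm:small} to find $\delta_p,\delta_q\in V_{r+1}$ of orders $p$ and $q$, and we take $U$ from Lemma \ref{lm:product}.
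Since $U\cap H$ is a $\tau_0$-neighborhood, we can pick $h_{r+1}\in V_rh_r\cap U$.
Put $g=h_{r+1}$.

{\bf (II)}.
Downward induction on $j$, using $V_{j+1}^2\subseteq V_j$, gives $V_rV_{r-1}\cdots V_j\subseteq V_j^2$.
By \eqref{eq:rounds} it follows that
\begin{equation}\label{eq:g}
g\in V_rV_{r-1}\cdots V_jh_j\subseteq V_j^2h_j
\end{equation}
for every $j\le r$.
Consequently,
$$gV_{j+1}^5g^{-1}\subseteq V_j^2\,(h_jV_{j+1}^5h_j^{-1})\,V_j^2\subseteq V_j^5.$$
Applying this inclusion $i$ times, we obtain
$$g^iV_{r+1}g^{-i}\subseteq V_{r+1-i}^5\subseteq V^5$$
for every $0\le i\le r+1=q-1$.

{\bf (III)}.
We have $g\in U$ and $\delta_p^{-1},\delta_q^{-1}\in V_{r+1}$.
By Lemma \ref{lm:product} and {\bf (II)}, the element $g$ is a product of at most $pq$ elements of $V^5$.
The case $j=0$ of \eqref{eq:g} now gives $h_0\in V^2g\subseteq V^{5pq+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
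A countable subgroup is $\bSigma^0_2$, and $q+1\ge3$.
So let $H$ be an uncountable Polishable subgroup.
Every $\tau$-neighborhood contains $V^{5pq+2}$ for some symmetric $\tau$-open neighborhood $V$.
By Proposition \ref{pr:closure} and \eqref{eq:base}, it is therefore a $\tau_{q-1}$-neighborhood.
Thus $\tau_{q-1}=\tau$, and $H$ is $\bPi^0_{q+1}$ by Lemma \ref{lm:rank}.
The additional part is Corollary \ref{cor:tsi}.
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}

Let $d$ and $n_*$ be the constants from Theorem \ref{thm:Ols}.
Fix primes $p,q$ with $\max\{n_*,12d\}\le p<q<2p$, and put
$$M=4q,\qquad s=\lceil\log_2M\rceil,\qquad L=(2q+2)^{s+1}.$$
We first study a single graded group with exponents in $\{p,q\}$.
The Polish group will be an inverse limit of such groups.

\begin{lemma}\label{lm:basic}
Let $\Gamma$ be a graded group with exponents in $\{p,q\}$, and let $z\in\Gamma\setminus\{1\}$.
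\begin{enumerate}
\item The order of $z$ is $p$ or $q$, and the centralizer of $z$ is $\langle z\rangle$.
\item If $y\in\Gamma$ does not commute with $z$, then $[z,y]$ does not commute with $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The order is $p$ or $q$ by (O1).
By (O2) the centralizer is generated by one element, which again has prime order.

(2) Suppose that $[z,y]$ commutes with $z$.
Then so does $yz^{-1}y^{-1}$, and by (1) conjugation by $y$ is an automorphism of $\langle z\rangle$.
The order of this automorphism divides $p-1$ or $q-1$, and it also divides $p$ or $q$.
Since $p<q<2p$ are odd primes, neither of them divides $p-1$ or $q-1$.
So the automorphism is trivial, and $y$ commutes with $z$.
\end{proof}

\begin{lemma}\label{lm:growth}
Let $\Gamma$ be a graded group with exponents in $\{p,q\}$, and suppose that $x,y\in\Gamma$ do not commute.
There are elements $u_1,\dots,u_{s+1}\ne1$ of the commutator subgroup of $\langle x,y\rangle$ and periods $C_1,\dots,C_{s+1}$ such that
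\begin{enumerate}
\item every $u_i$ is the value of a word of length at most $L$ in $x^{\pm1},y^{\pm1}$,
\item every $u_i$ is conjugate to a power of $C_i$,
\item $2|C_i|\le|C_{i+1}|\le M|C_i|$ for $1\le i\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct non-commuting pairs $(u_i,v_i)$ in $\langle x,y\rangle$, periods $C_i$, integers $l_i$ and words $B_i$ such that one conjugation takes $(u_i,v_i)$ to $(C_i^{l_i},B_i)$.
For $i\ge1$ we also require that $|B_i|<d|C_i|$.
We start with $(u_0,v_0)=(x,y)$, and obtain $C_0,l_0,B_0$ from (O1).

Suppose that the $i$-th pair is given, and put $k_i=\lceil n_{C_i}/3\rceil$.
Note that $p/3\le k_i<n_{C_i}/2$.
Since $u_i\ne1$ and $n_{C_i}$ is prime, there is $0<t<q$ with $tl_i\equiv k_i\pmod{n_{C_i}}$.
Define
$$v_{i+1}=u_i^t,\qquad u_{i+1}=[v_{i+1},v_i].$$
The element $v_{i+1}$ generates $\langle u_i\rangle$, so it does not commute with $v_i$.
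By Lemma \ref{lm:basic}~(2), the elements $u_{i+1}$ and $v_{i+1}$ do not commute.
The conjugation from stage $i$ takes $(u_{i+1},v_{i+1})$ to $([C_i^{k_i},B_i],C_i^{k_i})$.
Hence (O4) provides $C_{i+1}$, $l_{i+1}$ and $B_{i+1}$ with $|B_{i+1}|<d|C_{i+1}|$.

The elements $u_i$ with $i\ge1$ are nontrivial commutators in $\langle x,y\rangle$, and (2) holds by construction.
If $u_i$ and $v_i$ are words of length at most $\lambda$ in $x^{\pm1},y^{\pm1}$, then $u_{i+1}$ and $v_{i+1}$ are words of length at most $(2q+2)\lambda$.
This gives (1).

It remains to check (3), so let $i\ge1$.
The word $B_{i+1}$ is conjugate to $C_i^{k_i}$.
By (O3),
$$d|C_{i+1}|>|B_{i+1}|\ge\frac{k_i}{2}|C_i|\ge\frac p6|C_i|\ge2d|C_i|,$$
which is the first inequality.
For the second, reduce $l_{i+1}$ modulo $n_{C_{i+1}}$ so that $0<|l_{i+1}|<n_{C_{i+1}}/2$.
The word $[C_i^{k_i},B_i]$ is conjugate to $C_{i+1}^{l_{i+1}}$, so (O3) gives
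$$\frac12|C_{i+1}|\le2k_i|C_i|+2|B_i|\le(q+2d)|C_i|\le2q|C_i|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We proceed in four steps.

{\bf (I)}.
Let $\Gamma_0$ be the trivial group.
For $n\ge1$ we define a graded group $\Gamma_n$ on the alphabet $\{a_0,\dots,a_n\}$ with exponents in $\{p,q\}$, together with a surjective homomorphism $\pi_n:\Gamma_n\to\Gamma_{n-1}$.

Let $\phi_n$ be the homomorphism from the free group on $\{a_0,\dots,a_n\}$ onto $\Gamma_{n-1}$ that sends $a_n$ to $1$ and $a_i$ to $a_i$ for $i<n$.
For $n=1$ this is the trivial homomorphism.
Given a nonempty word $A$, put
$$n_A=\begin{cases}
\text{the order of }\phi_n(A) & \text{if }\phi_n(A)\ne1,\\
p & \text{if }\phi_n(A)=1\text{ and }\lfloor\log_M|A|\rfloor\text{ is even},\\
q & \text{if }\phi_n(A)=1\text{ and }\lfloor\log_M|A|\rfloor\text{ is odd}.
\end{cases}$$
By Lemma \ref{lm:basic}~(1), applied to $\Gamma_{n-1}$ when $n\ge2$, we have $n_A\in\{p,q\}$.

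Let $\Gamma_n$ be a graded group with these exponents.
Every relator $A^{n_A}$ lies in the kernel of $\phi_n$, so $\phi_n$ induces $\pi_n$.
The kernel of $\pi_n$ contains $a_n$, which is not $1$ by (O1).

{\bf (II)}.
Give every $\Gamma_n$ the discrete topology and define
$$G=\Big\{(g_n)_{n\in\N}\in\prod_{n\in\N}\Gamma_n:\pi_n(g_n)=g_{n-1}\text{ for every }n\ge1\Big\}.$$
This is a closed subgroup of a countable product of countable discrete groups, so it is a non-archimedean tsi Polish group.
It is uncountable because every $\pi_n$ is surjective and has a nontrivial kernel.

Let $g\in G$ and suppose that $g_n\ne1$.
For $m\ge n$, the order of $g_m$ is a prime and a multiple of the order of $g_n$, so the two orders are equal.
Hence
\begin{equation}\label{eq:order}
g_n\ne1 \ \Rightarrow \ g\text{ has the same order as }g_n.
\end{equation}
In particular, every element of $G\setminus\{1\}$ has order $p$ or $q$.

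{\bf (III)}.
We show that the centralizer of every $x\in G\setminus\{1\}$ is $\langle x\rangle$.
Let $r$ be the order of $x$ and suppose that $y$ commutes with $x$.
By Lemma \ref{lm:basic}~(1), for every $n$ with $x_n\ne1$ there is a unique $0\le t_n<r$ such that $y_n=x_n^{t_n}$.
Applying $\pi_{n+1}$ shows that $t_{n+1}=t_n$, so $y\in\langle x\rangle$.
It follows that every infinite subset of $G$ contains two elements that do not commute.

{\bf (IV)}.
Let $S\subseteq G$ be an infinite symmetric set that contains $1$, and pick $x,y\in S$ that do not commute.
Let $n$ be least such that $x_n$ and $y_n$ do not commute, and note that $n\ge1$.
Apply Lemma \ref{lm:growth} to $x_n,y_n\in\Gamma_n$ to get $u_i$ and $C_i$ for $1\le i\le s+1$.

Since $x_{n-1}$ and $y_{n-1}$ commute, the commutator subgroup of $\langle x_n,y_n\rangle$ lies in the kernel of $\pi_n$.
So the kernel contains $u_i$.
As $u_i\ne1$ is conjugate to a power of $C_i$, and $C_i$ has prime order, the kernel contains $C_i$ as well.
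Put $e_i=\lfloor\log_M|C_i|\rfloor$.
By (O1) and the choice of the exponents, $u_i$ has order $p$ if $e_i$ is even, and order $q$ if $e_i$ is odd.

Lemma \ref{lm:growth}~(3) gives $e_i\le e_{i+1}\le e_i+1$.
It also gives $|C_{s+1}|\ge2^s|C_1|\ge M|C_1|$, so $e_{s+1}>e_1$.
Therefore both parities occur among $e_1,\dots,e_{s+1}$, and both orders occur among $u_1,\dots,u_{s+1}$.

Finally, evaluate at $x,y$ the words from Lemma \ref{lm:growth}~(1).
The resulting elements lie in $S^L$, and their $n$-th coordinates are $u_1,\dots,u_{s+1}$.
By \eqref{eq:order}, one of them has order $p$ and another has order $q$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section $G$ is an arbitrary uncountable Polish group.
We map a free group into $G$ along a rapidly converging sequence, and we complete the free group in a topology determined by $\Theta$.
In that topology a generator may be conjugated only by short words in earlier generators.
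Restrictions of this kind are familiar from topologies determined by sequences \cite{PZ} and from generalized Graev metrics.

Fix a compatible left-invariant metric $\rho$ on $G$ and put $\|g\|=\rho(g,1)$.
Let $F$ be the free group on $t_0,t_1,\dots$, and let $F_n(R)$ be the finite set of elements given by words of length at most $R$ in $t_0^{\pm1},\dots,t_{n-1}^{\pm1}$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We proceed in five steps.

{\bf (I)}.
We define a homomorphism $\phi:F\to G$ by choosing $g_n=\phi(t_n)$ recursively, together with numbers $1=\epsilon_0\ge\epsilon_1\ge\dots>0$.
Suppose that $g_0,\dots,g_{n-1}$ and $\epsilon_n$ are given, and put $Z_n=\phi(F_n(4^{n+1}))$.
This is a finite symmetric set.
As $G$ is not discrete, there is $g_n\notin Z_nZ_n$ such that
\begin{equation}\label{eq:upper}
\|zg_nz^{-1}\|<4^{-n}\epsilon_n\qquad\text{for all }z\in Z_n.
\end{equation}
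No element of $Z_ng_n^{\pm1}Z_n$ equals $1$, so we can choose $\epsilon_{n+1}\le\epsilon_n$ with
\begin{equation}\label{eq:lowerb}
\|zg_n^{\pm1}z'\|>4\epsilon_{n+1}\qquad\text{for all }z,z'\in Z_n.
\end{equation}

{\bf (II)}.
For $x,y\in2^{\N}$ put $\kappa_n(x)=t_0^{x(0)}\cdots t_{n-1}^{x(n-1)}$ and $c_n(x,y)=\kappa_n(x)\kappa_n(y)^{-1}$.
For $n\le m$ we have
\begin{equation}\label{eq:cauchy}
c_n(x,y)^{-1}c_m(x,y)=\prod_{n\le j<m}\kappa_j(y)\,t_j^{x(j)-y(j)}\,\kappa_j(y)^{-1}.
\end{equation}
By \eqref{eq:upper}, the image of this element under $\phi$ has norm at most $2\cdot4^{-n}\epsilon_n$.
So $(\phi(c_n(x,y)))_n$ is left Cauchy.
It is also right Cauchy, because $c_n(x,y)^{-1}=c_n(y,x)$.

Taking $y=\emptyset$, we see that $\kappa(x)=\lim_n\phi(\kappa_n(x))$ exists and that the convergence is uniform in $x$.
Hence $\kappa$ is continuous.
Moreover, $\phi(c_n(x,y))$ converges to $\kappa(x)\kappa(y)^{-1}$, and
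\begin{equation}\label{eq:approx}
\rho\big(\phi(c_n(x,y)),\kappa(x)\kappa(y)^{-1}\big)\le2\epsilon_n.
\end{equation}

{\bf (III)}.
Fix an lsc submeasure $\Theta$.
For $k\in\N$ let $W_k\subseteq F$ be the set of all finite products, possibly empty, of factors $wt_n^{\pm1}w^{-1}$ subject to the following conditions, where we call $n$ the \emph{index} of the factor:
\begin{itemize}
\item in every factor, $n\ge k$ and $w\in F_n(2^{n-k})$,
\item every index $n$ occurs at most $2^{n-k}$ times,
\item the set of all indices that occur has submeasure at most $2^{-k}$.
\end{itemize}
The sets $W_k$ are symmetric, and $W_{k+1}^2\subseteq W_k$.
If $u\in F_j(R)$, $k'\ge j$ and $2^{k'-k}\ge R+1$, then $uW_{k'}u^{-1}\subseteq W_k$.
Also $\bigcap_kW_k=\{1\}$, because $W_k$ is killed by the retraction of $F$ onto $\langle t_0,\dots,t_{k-1}\rangle$.
So $(W_k)_{k\in\N}$ is a neighborhood base for a metrizable group topology on $F$.
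Let $\widehat F$ be the two-sided completion.

By \eqref{eq:upper}, every $v\in W_k$ satisfies $\|\phi(v)\|\le\sum_{n\ge k}2^n4^{-n}=2^{1-k}$.
Thus $\phi$ extends to a continuous homomorphism $\widehat F\to G$.
Its image $H$ is a Polishable subgroup of $G$.
Since $F$ is dense in $\widehat F$, we have
\begin{equation}\label{eq:cover}
H\subseteq\phi(F)\cdot\overline{\phi(W_k)}^{\,G}\qquad\text{for every }k\in\N.
\end{equation}

{\bf (IV)}.
Suppose that $(x,y)\in E_\Theta$, and fix $k$.
For all sufficiently large $n$ and all $m\ge n$, the product in \eqref{eq:cauchy} belongs to $W_k$.
Indeed, its nontrivial factors have distinct indices $j\in(x\triangle y)\setminus[0,n)$, and $\kappa_j(y)\in F_j(j)\subseteq F_j(2^{j-k})$ for large $j$.
The same holds with $x$ and $y$ interchanged.
So $(c_n(x,y))_n$ converges in $\widehat F$, and $\kappa(x)\kappa(y)^{-1}\in H$.

{\bf (V)}.
Conversely, suppose that $h=\kappa(x)\kappa(y)^{-1}\in H$, and fix $k$.
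By \eqref{eq:cover} there is $u\in F$ such that $h$ lies in the closure of $\phi(uW_k)$.
Choose $n_0$ with $u\in F_{n_0}(n_0)$.
Let $n_1>n_0$ and pick $v\in W_k$ with $\rho(\phi(uv),h)<\epsilon_{n_1}$.
Fix a representation of $v$ as in {\bf (III)}.

We claim that every $n\in(x\triangle y)\cap[n_0,n_1)$ occurs as an index in this representation.
Suppose that some such $n$ does not.
By Lemma \ref{lm:drop} there is $v'\in F_n(4^n)$ with $\rho(\phi(v'),\phi(v))\le\epsilon_{n+1}$.
Together with \eqref{eq:approx}, this gives
$$\rho\big(\phi(uv'),\phi(c_{n+1}(x,y))\big)\le\epsilon_{n+1}+\epsilon_{n_1}+2\epsilon_{n+1}\le4\epsilon_{n+1}.$$
On the other hand, $x(n)\ne y(n)$, so
$$(uv')^{-1}c_{n+1}(x,y)=\big((uv')^{-1}\kappa_n(x)\big)\,t_n^{\pm1}\,\kappa_n(y)^{-1}.$$
The two outer terms belong to $F_n(4^{n+1})$.
This contradicts \eqref{eq:lowerb} and proves the claim.

By the claim, $\Theta((x\triangle y)\cap[n_0,n_1))\le2^{-k}$ for every $n_1>n_0$.
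Lower semicontinuity gives $\Theta((x\triangle y)\setminus[0,n_0))\le2^{-k}$.
As $k$ was arbitrary, $(x,y)\in E_\Theta$.

For the last assertion of the theorem, take $\Theta$ with $E_\Theta=\E_0^{\N}$.
Since $\kappa(\emptyset)=1$, the set $\kappa^{-1}(H)$ is the class of $\emptyset$, which is $\bPi^0_3$-complete.
Hence $H$ is not $\bSigma^0_3$.
\end{proof}

\section{Remarks}

Our results leave a gap between the lower bound $3$ and the very large upper bound $q+1$.
They also say nothing about groups without torsion.

\begin{question}
\begin{enumerate}
\item Is there an uncountable Polish group all of whose Polishable subgroups are $\bPi^0_3$?
\item Does Question \ref{q:FS} have a positive answer for torsion-free, or for connected, Polish groups?
\end{enumerate}
\end{question}

Let $G$ be the group constructed in the proof of Theorem \ref{thm:existence}.
By Corollary \ref{cor:tsi}, the topology of $G$ is bounded, in the sense of \cite{Gre}, for the translation action of every tsi Polishable subgroup.
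This fails for general Polishable subgroups, although $G$ itself is tsi.
Indeed, by Theorem \ref{thm:lower} the relation $\E_0^{\N}$ reduces to the coset relation of some Polishable subgroup of $G$, and by \cite[Section~3]{Gre} this rules out a bounded topology.

Finally, we note why Hjorth's theorem cannot be transferred to $G$ through quotients.
Let $H\le G$ be an uncountable Polishable subgroup and let $K\ne\{1\}$ be a normal subgroup of $H$.
Centralizers in $G$ are finite, so $K$ is infinite and contains elements of both orders.
By Lemma \ref{lm:product}, $K$ is open in $H$.
Thus every proper quotient of $H$ is countable.
As $H$ is not abelian, no Polishable subgroup of $G$ has an uncountable abelian quotient.

\appendix

\section{Technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lm:rank}]
We show by induction on $m$ that $K_m$ is $\bPi^0_{m+2}$ in $G$, and that every open subset of $K_m$ is the intersection of $K_m$ with a $\bSigma^0_{m+1}$ subset of $G$.
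This is clear for $m=0$.
Suppose that it holds for $m$.

The group $K_{m+1}$ is $\bPi^0_3$ in $K_m$.
So it is the intersection of $K_m$ with a $\bPi^0_{m+3}$ subset of $G$, and is therefore $\bPi^0_{m+3}$ in $G$.
By Theorem \ref{thm:Sol}~(2) and the Lindel\"of property, every open subset of $K_{m+1}$ is a countable union of translates of sets $\overline V^{K_m}\cap K_{m+1}$ by elements of $K_{m+1}$.
Each of these translates is the intersection of $K_{m+1}$ with a closed subset of $K_m$, hence with a $\bPi^0_{m+1}$ subset of $G$.
So the open set is the intersection of $K_{m+1}$ with a $\bSigma^0_{m+2}$ subset of $G$.
This completes the induction.

If $\tau_n=\tau$, then $H$ is Polish in the topology inherited from $K_n$, so it is closed in $K_n$.
Thus $H$ is the intersection of the $\bPi^0_{n+2}$ set $K_n$ with a $\bPi^0_{n+1}$ subset of $G$.
\end{proof}

In the last lemma we use the notation of Section \ref{sec:lower}.

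\begin{lemma}\label{lm:drop}
Suppose that $v\in W_k$ has a representation in which the index $n$ does not occur.
Then there is $v'\in F_n(4^n)$ such that $\rho(\phi(v'),\phi(v))\le\epsilon_{n+1}$.
\end{lemma}
\begin{proof}
Write $v=\alpha_0\beta_1\alpha_1\cdots\beta_r\alpha_r$, where every $\alpha_i$ is a possibly empty product of factors of index less than $n$, and every $\beta_i$ is a single factor of index greater than $n$.
Put $v'=\alpha_0\alpha_1\cdots\alpha_r$.
There are at most $2^m$ factors of index $m$, and each has length at most $2^{m+1}+1$.
So $v'$ and all the products $\alpha_i\cdots\alpha_r$ are words in $t_0^{\pm1},\dots,t_{n-1}^{\pm1}$ of length at most
$$\sum_{m<n}2^m(2^{m+1}+1)\le4^n.$$
We have
$$(v')^{-1}v=\prod_{i=1}^r(\alpha_i\cdots\alpha_r)^{-1}\beta_i(\alpha_i\cdots\alpha_r).$$
If $\beta_i$ has index $m$, then the $i$-th term equals $wt_m^{\pm1}w^{-1}$ for some $w\in F_m(4^n+2^m)\subseteq F_m(4^{m+1})$.
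By \eqref{eq:upper},
$$\rho(\phi(v'),\phi(v))=\|\phi((v')^{-1}v)\|\le\sum_{m>n}2^m4^{-m}\epsilon_m\le\epsilon_{n+1}.\qedhere$$
\end{proof}

\end{document}
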